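\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fl}[1]{\mathbf{#1}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\List}{\mathsf{List}}

\title{Near-Optimal Superset Recovery in\\ Universal One-bit Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one-bit compressed sensing (1bCS), a $k$-sparse signal in $\bb{R}^n$ is seen only through the signs of linear measurements. A universal $\epsilon$-superset recovery scheme is a single measurement matrix from which, for every such signal, one can find the entire support together with at most $\epsilon k$ other coordinates. Mazumdar and Pal gave a scheme with $O(k^{3/2}\epsilon^{-1/2}\log(n/k))$ measurements and conjectured that the dependence on $k$ can be made linear. The best bound so far, due to Matsumoto, Mazumdar and Pal, is $O(\max\{k/\epsilon,k^{3/2}\}\log(n/k))$.

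We prove the conjecture: $O(k\epsilon^{-1}\log(n/k))$ measurements suffice. The matrix is binary, and the decoder tolerates adversarial errors and runs in time linear in the number of nonzero entries of the matrix. We also sharpen the lower bound, which shows that this number of measurements is optimal for constant $\epsilon$. Next, we show that every list-disjunct matrix from group testing is, without modification, a superset recovery scheme for all real signals. In particular, every $k$-disjunct matrix determines the exact support. Finally, we give superset recovery schemes whose decoding time is sublinear in $n$.
\end{abstract}

\section{Introduction}

One-bit compressed sensing (1bCS), proposed by Boufounos and Baraniuk \cite{BB08}, asks what can be learned about a sparse vector $\fl{x}\in\bb{R}^n$ from the signs of a few linear measurements. This paper is about learning the support of $\fl{x}$. We require the measurements to be \emph{universal}: one matrix, fixed in advance, has to work for every vector with at most $k$ nonzero entries.

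Universal recovery of the exact support is expensive. Improving on Gopi et al.~\cite{GNJN13}, Acharya, Bhattacharyya and Kamath \cite{ABK17} showed that $O(k^2\log n)$ measurements suffice, and that this is optimal up to a factor of $\log k$ when $n$ is large. It is natural to hope for a saving if the decoder may return a slightly larger set containing the support. Flodin, Gandikota and Mazumdar \cite{FGM19} obtained such a superset, of size $O(k)$, from $O(k\log(n/k))$ measurements when the signal is nonnegative.

For arbitrary real signals, the first subquadratic bound is due to Mazumdar and Pal \cite{MP22}. Their main theorem gives a superset with at most $\epsilon k$ false positives from $O(k^{3/2}\epsilon^{-1/2}\log(n/k))$ measurements. They also proved a lower bound of order $k/\epsilon$, up to logarithmic factors, and conjectured that it can be matched. Matsumoto, Mazumdar and Pal \cite{MMP} then reduced the upper bound to $O(\max\{k/\epsilon,k^{3/2}\}\log(n/k))$. To our knowledge this is the best previous result, and for constant $\epsilon$ it still leaves a gap of about $\sqrt{k}$. We close this gap by showing that $O(k\epsilon^{-1}\log(n/k))$ measurements suffice for every $\epsilon$.

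\subsection{Cancellations, group testing, and binary matrices}

In group testing, a negative test clears every item that takes part in it. Discarding the cleared items leaves a superset of the defective ones, and \emph{list-disjunct} matrices \cite{DR83,NPR11} are the designs for which this superset is always small. In 1bCS, an outcome of $0$ may instead come from a cancellation between nonzero entries, so the same rule can discard a part of the support.

The schemes of \cite{MP22,MMP} limit cancellations through the values of the matrix entries, which are powers of real numbers in the first paper and algebraically independent numbers in the second. Mazumdar and Pal suggested that binary matrices may be suboptimal for this reason, and asked what can be achieved with them. Our results show that cancellations can be handled entirely by the decoder. All our matrices are binary, and even the list-disjunct matrices of group testing can be used as they are.

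\subsection{Notations}

Throughout, $k\ge1$, $n\ge 4k$, $0<\epsilon<1$, and logarithms are to base $2$. Let $[n]=\{1,\dots,n\}$. The support of a vector $\fl{v}$ is $\supp(\fl{v})$, its size is $\|\fl{v}\|_0$, and $\fl{v}$ is \emph{$k$-sparse} if $\|\fl{v}\|_0\le k$. As in \cite{ABK17,MP22,MMP}, the function $\sign$ takes values in $\{-1,0,1\}$, with $\sign(0)=0$, and acts coordinatewise. A two-valued sign simulates it by measuring with both $\fl{a}$ and $-\fl{a}$.

For an $m\times n$ matrix $\fl{A}$, we write $B_j\subseteq[m]$ for the support of the $j$th column, and $N(S)=\bigcup_{j\in S}B_j$ for $S\subseteq[n]$. We write $B^{\fl{A}}_j$ and $N_{\fl{A}}(S)$ when several matrices are in use. An index $j$ is \emph{covered} by $S$ if $B_j\subseteq N(S)$. For $j\in U\subseteq[n]$, the rows in $B_j\setminus N(U\setminus\{j\})$ are the \emph{private rows of $j$ in $U$}. A \emph{private row of $U$} is a private row of one of its elements.

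We will use the following form of the union bound. Suppose that $s$ events are revealed one after another, and each has probability at most $p\le1$ conditioned on everything revealed earlier. Then, for $a>0$,
\begin{equation}\label{eq:tail}
\Pr(\text{at least $a$ of the events occur})\le\binom{s}{\lceil a\rceil}p^{\lceil a\rceil}\le 2^sp^a .
\end{equation}

\subsection{Formal Problem Statement}

The decoder knows the measurement matrix $\fl{A}\in\bb{R}^{m\times n}$ and receives $\fl{y}=\sign(\fl{Ax})$ for an unknown $k$-sparse $\fl{x}\in\bb{R}^n$. If it outputs $C\subseteq[n]$, the elements of $C\setminus\supp(\fl{x})$ are \emph{false positives} and those of $\supp(\fl{x})\setminus C$ are \emph{false negatives}.

\begin{defn}[universal $\epsilon$-superset recovery]
The matrix $\fl{A}$ is a \emph{universal $\epsilon$-superset recovery} scheme if some decoder, for every $k$-sparse $\fl{x}$, outputs a set with no false negatives and at most $\epsilon k$ false positives. The scheme is \emph{strong} if there are always at most $\epsilon\|\fl{x}\|_0$ false positives.
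\end{defn}

The first notion is that of \cite{MP22}, and the strong one is that of \cite{MMP}. For $\epsilon<1/k$, both amount to exact support recovery. Both imply \emph{$\epsilon$-approximate} recovery in the sense of the respective paper, where false negatives are also permitted. For an integer $L\ge0$, let $m^*(n,k,L)$ be the least number of rows of a real matrix that allows universal recovery with no false negatives and at most $L$ false positives.

\subsection{Our Results}

Table~\ref{table:results} compares our bounds with the earlier ones.

\paragraph{Universal $\epsilon$-superset recovery.} Our main result, Theorem~\ref{thm:main}, is a strong scheme with a binary matrix of $O(k\epsilon^{-1}\log(n/k))$ rows. This saves a factor of $\epsilon\sqrt{k}$ over \cite{MMP} whenever $\epsilon>k^{-1/2}$. In that range, the bound was previously known only for restricted signals, such as nonnegative signals, rational signals, or signals of known dynamic range \cite{FGM19,MP22,MMP}. With $O(k\tau)$ more rows, the scheme withstands $\tau$ adversarially corrupted outcomes.

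\paragraph{Equivalence with group testing.} Let $t(n,k,\ell)$ be the least number of rows of a $(k,\ell)$-list disjunct matrix with $n$ columns. Theorems~\ref{thm:ld} and~\ref{thm:equiv} show that
\[
t(n,k-1,L+1)\le m^*(n,k,L)\le t(n,k+L,\lfloor L/2\rfloor+1).
\]
The first inequality follows the arguments of \cite{ABK17,MP22}. The second is new even for $L=0$, where the upper bound of \cite{ABK17} needs a robust strengthening of disjunctness.

\paragraph{Sublinear-time decoding.} The superset decoders of \cite{MP22,MMP} take $\Omega(n)$ time. Theorem~\ref{thm:fast} gives a trade-off between measurements and time. At one end, for any fixed $\gamma>0$, it uses $O(k\epsilon^{-1}\log(n/k))$ measurements and decodes in time $O(m+k(n/k)^\gamma\log^2n)$. At the other end, it uses $O(k\log^2(n/k)/\log\log(n/k))$ additional measurements and decodes in time $O(m+k\log^4n)$. The closest earlier work is that of Li and Mazumdar \cite{LM}, who achieve $\epsilon$-approximate recovery with $O(k\epsilon^{-1}\log(n/k)\log n)$ measurements in time $O(k\epsilon^{-2}\log(n/k)\log n)$. Our schemes use fewer measurements and have no false negatives, although for constant $\epsilon$ their decoder is faster than our fastest one by logarithmic factors.

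\paragraph{Lower bound.} Theorem~\ref{thm:lower} replaces the denominator $\log(k/\epsilon)$ in the lower bound of \cite{MP22} by $\log(2/\epsilon)$. Hence the measurement complexity is $\Theta(k\log(n/k))$ for constant $\epsilon$, and it is determined within a factor of $O(\log(2/\epsilon))$ for all $\epsilon\ge1/k$.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
Reference & Number of measurements & Matrix entries\\
\hline\hline
\cite{MP22} & $O(k^{3/2}\epsilon^{-1/2}\log\frac nk)$ & real\\
\cite{MMP} & $O(\max\{\frac k\epsilon,k^{3/2}\}\log\frac nk)$ & real\\
Theorem~\ref{thm:main} & $O(\frac k\epsilon\log\frac nk)$ & binary\\
\hline
\cite{MP22} & $\Omega\big(\frac k\epsilon(\log\frac k\epsilon)^{-1}\log\frac n{\epsilon k}\big)$ & any\\
Theorem~\ref{thm:lower} & $\Omega\big(\frac k\epsilon(\log\frac 2\epsilon)^{-1}\log\frac n{\epsilon k}\big)$ & any\\
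\hline
\end{tabular}
\caption{Universal $\epsilon$-superset recovery of all $k$-sparse vectors in $\bb{R}^n$, for $\epsilon\ge1/k$. Each bound is to be capped at $n$, since the identity matrix always works.}
\label{table:results}
\end{table}

\subsection{Main Technical Contribution}

The decoders of \cite{ABK17,MP22} begin by accepting each index for which at least half of the rows have a nonzero outcome. This misses the support elements whose rows are mostly cancelled. We continue from there: once an index is accepted, we treat \emph{all} its rows as nonzero, and we apply the test again. A support element can then stay hidden only through cancellations with other hidden elements. In an expander, every small set has an element with many private rows, so no hidden elements remain at the end. Expansion also keeps the process from accepting too many indices. This procedure is adapted from Viderman's decoder for expander codes \cite{Vid}, which finds a small superset of the error locations from the unsatisfied parity checks. We observe that it needs only the zero pattern of $\fl{Ax}$, and we pair it with a relative form of expansion that gives $\epsilon\|\fl{x}\|_0$ false positives at a cost linear in $1/\epsilon$.

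For general list-disjunct matrices we use a different idea. If a row of a binary matrix is orthogonal to a vector $\fl{v}$ and meets its support, then it meets both a positive and a negative entry of $\fl{v}$. On such rows, the columns of the negative entries therefore cover those of the positive entries. Thus a large pattern of cancellations yields a covering of the kind that list-disjunctness forbids.

For fast decoding, we build on the tree-splitting designs of Cheraghchi and Nakos \cite{CN20} and Price and Scarlett \cite{PS20}. In 1bCS, support elements in the same subtree can cancel and hide that subtree from the search. We handle this by using several independent forests and by alternating the search with the acceptance rule above.

\paragraph{Organization.} Section~\ref{sec:designs} introduces the designs and their properties. Section~\ref{sec:results} gives the recovery algorithms, followed by the lower bounds. Section~\ref{sec:open} lists open questions. The design used for fast decoding is constructed in Appendix~\ref{app:forest}.

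\section{Combinatorial Designs}\label{sec:designs}

We begin with the standard design from group testing.

\begin{defn}[List-disjunct matrix \cite{DR83,NPR11}]
A binary matrix with $n$ columns is \emph{$(k,\ell)$-list disjunct} if every $S\subseteq[n]$ with $|S|\le k$ covers fewer than $\ell$ indices outside $S$. For $\ell=1$ it is called \emph{$k$-disjunct}.
\end{defn}

The next lemma is used only for Theorem~\ref{thm:lower}. Chlebus and Kowalski \cite{CK05} proved a bound of the same form for selectors, which are a more restrictive class of matrices. Our proof extends the counting of ``own subsets'' in cover-free families (see \cite{Fur96}) from single columns to sets of $2\ell$ columns.

\begin{lemma}[Size of list-disjunct matrices]\label{lem:ldlower}
If $8\ell\le K\le n/4$, then every $m\times n$ $(K,\ell)$-list disjunct matrix satisfies
\[
m\ge\min\Big\{\frac n2,\ \frac{K^2}{100\,\ell}\cdot\frac{\log(n/\ell)}{\log(K/\ell)}\Big\}.
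\]
\end{lemma}

\begin{proof}
Clearly $m\ge1$, and we may assume $m\le n/2$. Put $g=K/\ell\ge8$ and $d=2m/K$. Starting from $S_0=\emptyset$, add a column to $S_0$ as long as some column has more than $d$ rows outside $N(S_0)$. This stops with $|S_0|\le K/2$. Delete the columns in $S_0$ and the rows in $N(S_0)$. For the rest of the proof, $B_j$ and $N(\cdot)$ refer to the remaining matrix. It has $n'\ge7n/8$ columns, each of weight at most $d$, and
\begin{equation}\label{eq:residual}
\text{every set of at most $K/2$ columns covers fewer than $\ell$ other columns.}
\end{equation}

For each nonzero row, choose as its representative one column containing it. At least $n'-m\ge\ell$ columns are not representatives. Any $\ell$ of them are covered by at most $\ell d$ representatives. So $\ell d>K/2$ by \eqref{eq:residual}, that is, $m>K^2/(4\ell)$. Consequently the integer $w=\lceil16m\ell/K^2\rceil$ satisfies
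\begin{equation}\label{eq:w}
5\le w\le 20m\ell/K^2.
\end{equation}

We now attach a small set of rows $P_T$ to every set $T$ of $2\ell$ columns. Starting from $S_T=\emptyset$, add to $S_T$ a column outside $T$ that contains at least $w$ rows of $N(T)\setminus N(S_T)$, as long as there is one. This stops with $|S_T|\le2\ell d/w\le K/4$. For each $j\in T$, select $w$ rows of $B_j\setminus N(S_T)$, or all of them if there are fewer than $w$. Let $P_T$ be the set of selected rows. Then $|P_T|\le2\ell w$ and $P_T\subseteq N(T)\setminus N(S_T)$. By the stopping rule, every column outside $T$ contains fewer than $w$ rows of $P_T$.

Suppose that $P_T=P_{T'}$, and let $j\in T\setminus T'$. Since $j\notin T'$, we have $|B_j\cap P_T|<w$. So all the rows of $B_j\setminus N(S_T)$ were selected, and they lie in $P_T=P_{T'}\subseteq N(T')$. Thus $T\setminus T'$ is covered by $S_T\cup T'$, which is disjoint from it and has size at most $K/4+2\ell\le K/2$. By \eqref{eq:residual}, $|T\setminus T'|<\ell$.

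It follows that at most $\binom{2\ell}{\ell}\binom{n'-\ell}{\ell}$ sets $T$ share one value of $P_T$. The number of distinct values is therefore at least
\[
\frac{\binom{n'}{2\ell}}{\binom{2\ell}{\ell}\binom{n'-\ell}{\ell}}
=\frac{\binom{n'}{\ell}}{\binom{2\ell}{\ell}^2}
\ge\Big(\frac{n'}{16\ell}\Big)^\ell\ge\Big(\frac{n}{20\ell}\Big)^\ell .
\]
On the other hand, $p=2\ell w$ satisfies $32m/g^2\le p\le40m/g^2<m$, so the number of sets of at most $p$ rows is at most $(em/p)^p\le g^{4\ell w}$. Hence $n/\ell\le20g^{4w}\le g^{5w}$. Together with \eqref{eq:w}, this gives the bound.
\end{proof}

Our main design is a lossless expander in which a set must expand even after the rows of a much larger set have been removed. It is a variant of the list union-free families of \cite{MP22} and of their strong version in \cite{MMP}, and it comes from the same random construction.

\begin{defn}[Expanding matrix]
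A binary matrix with $n$ columns, each of weight $d\ge1$, is \emph{$(k,\epsilon)$-expanding} if
\[
|N(T)\setminus N(S)|\ge\tfrac78\,d\,|T|
\]
for all disjoint $S,T\subseteq[n]$ with $|S|\le k$ and $\epsilon|S|\le|T|\le k$.
\end{defn}

\begin{lemma}[Existence of expanding matrices]\label{lem:exist}
For every integer $d\ge16\epsilon^{-1}\lceil\log(n/k)\rceil$, there is a $(k,\epsilon)$-expanding matrix with column weight $d$ and $2^{12}kd$ rows.
\end{lemma}

\begin{proof}
Let $q=2^{12}k$ and $D=\lceil\log(n/k)\rceil\ge2$. Split the rows into $d$ blocks of size $q$. Each column picks one row from each block, uniformly and independently.

Fix $S,T$ as in the definition, with $t=|T|\ge1$. Put $u=|S|+t$, so that $u\le2k$ and $t\ge\epsilon u/2$. Reveal the columns of $S$, and then the $td$ choices of the columns of $T$ one at a time. Each of these choices repeats a row seen earlier with conditional probability at most $u/q$, and $|N(T)\setminus N(S)|$ is $td$ minus the number of repeats. By \eqref{eq:tail}, the pair violates the definition with probability at most
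\[
2^{td}\Big(\frac uq\Big)^{td/8}=\Big(\frac u{16k}\Big)^{td/8}\le\Big(\frac u{16k}\Big)^{uD}.
\]
There are at most $(2en/u)^u$ pairs with a given $u$. Since $u/(16k)\le1/8$,
\[
\frac{2en}{u}\Big(\frac u{16k}\Big)^{D}\le\frac{en}{k}\,8^{-D}\le e\,4^{-D}\le\frac e{16}.
\]
The total probability of failure is thus at most $\sum_{u\ge1}(e/16)^u<1/4$.
\end{proof}

The following consequence of expansion is standard.

\begin{lemma}[Private rows]\label{lem:private}
In a $(k,\epsilon)$-expanding matrix of column weight $d$, let $1\le|U|\le k$. Then some element of $U$ has at least $3d/4$ private rows in $U$, and at least half of the elements of $U$ have at least $d/2$ private rows in $U$.
\end{lemma}

\begin{proof}
Let $a$ be the number of private rows of $U$. Counting ones in the columns of $U$ gives $a+2(|N(U)|-a)\le d|U|$. The definition with $S=\emptyset$ gives $|N(U)|\ge\frac78d|U|$, so $a\ge\frac34d|U|$. An element of $U$ therefore has on average at most $d/4$ rows that are not private. The first claim is immediate, and the second is Markov's inequality.
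\end{proof}

The last design is needed only for fast decoding. All running times are in the word-RAM model, with random access to precomputed tables of polynomial size that describe the matrix.

\begin{lemma}[Searchable matrices]\label{lem:forest}
Let $h\ge1$ be an integer with $h^h\le n/k$, and let $\beta=\lceil(n/k)^{1/h}\rceil$. There is a binary matrix $\fl{F}$ with $n$ columns, $O(hk\log(n/k))$ rows and column weight $O(h\log(n/k))$, and a procedure that maps a set $R$ of rows to a set $\List(R)\subseteq[n]$, with the following properties.
\begin{enumerate}
\item[(a)] If $R\subseteq N(W)$ for some $W$ with $|W|\le2k$, then $\List(R)$ has size $O(h^2k)$ and is computed in time $O(h\beta k\log(n/k))$.
\item[(b)] If $|U|\le k$ and $R$ contains all private rows of $U$, then $|\List(R)\cap U|\ge\frac34|U|$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:forest}.

\section{Recovery Algorithms and Results}\label{sec:results}

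In this section $S$ denotes $\supp(\fl{x})$ unless stated otherwise.

\subsection{Superset Recovery}

The following is our main result. The noiseless problem is the case $\tau=0$.

\begin{thm}\label{thm:main}
For every integer $\tau\ge0$, there is a matrix $\fl{A}\in\{0,1\}^{m\times n}$ with
\[
m=O\big(k\epsilon^{-1}\log(n/k)+k\tau\big)
\]
such that the following holds for every $k$-sparse $\fl{x}\in\bb{R}^n$. Given any $\fl{y}$ that differs from $\sign(\fl{Ax})$ in at most $\tau$ coordinates, Algorithm~\ref{alg:main} with $J=[n]$ returns a set $C$ with
\[
\supp(\fl{x})\subseteq C\qquad\text{and}\qquad|C|\le(1+\epsilon)\|\fl{x}\|_0 .
\]
The running time is $O(n\epsilon^{-1}\log(n/k)+n\tau)$.
\end{thm}

\begin{algorithm}[htbp]
\caption{\textsc{Superset Recovery}}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A $(k,\epsilon)$-expanding matrix of column weight $d$, outcomes $\fl{y}$, candidates $J\subseteq[n]$.
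\STATE $C\leftarrow\emptyset$, \ $R\leftarrow\supp(\fl{y})$.
\WHILE{some $j\in J\setminus C$ has $|B_j\cap R|\ge d/2$}
\STATE $C\leftarrow C\cup\{j\}$, \ $R\leftarrow R\cup B_j$.
\ENDWHILE
\STATE Return $C$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Take $\fl{A}$ from Lemma~\ref{lem:exist}, with the least permitted $d$ that satisfies $d\ge4\tau$. Let $E$ be the set of corrupted coordinates, so that $|E|\le d/4$. At every stage of the algorithm, $R=\supp(\fl{y})\cup N(C)$. For later use, we allow any $J\supseteq S$ and any order of choosing the indices in Line~2.

\paragraph{There are few false positives.} We claim that $|C\setminus S|\le\epsilon|S|$ at every stage. Otherwise, let $T=\{j_1,\dots,j_t\}$ consist of the first $t=\lfloor\epsilon|S|\rfloor+1$ indices outside $S$ to be added, in the order of their addition. Since $\epsilon<1$, we have $\epsilon|S|\le t\le k$. Just before $j_a$ is added,
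\[
R\subseteq E\cup N(S\cup\{j_1,\dots,j_{a-1}\}).
\]
At most $d/2$ rows of $B_{j_a}$ are outside $R$ at that moment. Hence
\[
|B_{j_a}\setminus N(S\cup\{j_1,\dots,j_{a-1}\})|\le d/2+|E|\le3d/4 .
\]
Summing over $a$ gives $|N(T)\setminus N(S)|\le\frac34dt$, which contradicts expansion.

\paragraph{There are no false negatives.} For any binary matrix $\fl{A}$ and any $C\subseteq[n]$,
\begin{equation}\label{eq:key}
\text{every private row of $S\setminus C$ lies in $\supp(\fl{Ax})\cup N(C)$.}
\end{equation}
Indeed, let $i$ be a private row of $j$ in $S\setminus C$, with $i\notin N(C)$. Then $j$ is the only element of $S$ whose column contains $i$, and so $(\fl{Ax})_i=\fl{x}_j\ne0$.

Suppose that $S\setminus C\ne\emptyset$ when the algorithm stops. By Lemma~\ref{lem:private}, some $j\in S\setminus C$ has at least $3d/4$ private rows in $S\setminus C$. By \eqref{eq:key}, those outside $E$ belong to $R$. So $|B_j\cap R|\ge d/2$, and the algorithm would not have stopped.

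\paragraph{Running time.} For each row, list the columns of $J$ that contain it. Maintain the counters $|B_j\cap R|$ for $j\in J$, and a queue of the indices whose counter has reached $d/2$. A row enters $R$ at most once, and at that point we update the counters on its list. The total time is $O(m+|J|d)$, which is $O(nd)$ for $J=[n]$.
\end{proof}

\subsection{Superset Recovery with Arbitrary List-Disjunct Matrices}

Expansion makes decoding simple, but the covering condition of group testing already suffices for recovery.

\begin{thm}\label{thm:ld}
Let $\fl{M}$ be a binary matrix with $n$ columns, and let $\ell\ge1$.
\begin{enumerate}
\item[(i)] If $\fl{M}$ is $(k+2\ell-2,\ell)$-list disjunct, then for every $k$-sparse $\fl{x}\in\bb{R}^n$, a superset of $\supp(\fl{x})$ with at most $2\ell-2$ false positives can be recovered from $\sign(\fl{Mx})$. In particular, every $k$-disjunct matrix is a universal exact support recovery scheme.
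\item[(ii)] If $\fl{M}$ is $(2k,\ell)$-list disjunct, then after appending $O(k\log(n/k))$ binary rows to $\fl{M}$, such a superset can be recovered in polynomial time.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\fl{y}=\sign(\fl{Mx})$. Both parts use the linear space
\[
V=\{\fl{v}\in\bb{R}^n:\supp(\fl{Mv})\subseteq\supp(\fl{y})\}.
\]
We will also use that $\supp(\fl{v}+\lambda\fl{v}')=\supp(\fl{v})\cup\supp(\fl{v}')$ for all but finitely many $\lambda\in\bb{R}$.

\paragraph{Cancellations give coverings.} Suppose that $\fl{M}$ is $(K,\ell)$-list disjunct. Let $\fl{v}\in V$ and $T=\supp(\fl{v})\setminus S$. We claim that
\begin{equation}\label{eq:gap}
k+|T|/2\le K\quad\Longrightarrow\quad|T|\le2\ell-2 .
\end{equation}
Split $T$ into $T^+$ and $T^-$ according to the sign of $\fl{v}$. Replacing $\fl{v}$ by $-\fl{v}$ if necessary, assume $|T^-|\le|T^+|$. Let $i\in N(T^+)\setminus N(S)$. Then $\fl{y}_i=0$, so
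\[
0=(\fl{Mv})_i=\sum_{j\in T:\ i\in B_j}\fl{v}_j .
\]
The sum has a positive term, so it also has a negative one, and $i\in N(T^-)$. Thus $T^+$ is covered by $S\cup T^-$, a set of size at most $K$. This gives $|T^-|\le|T^+|\le\ell-1$ and proves \eqref{eq:gap}.

\paragraph{Proof of (i).} Call $\fl{z}$ \emph{consistent} if it is $k$-sparse and $\sign(\fl{Mz})=\fl{y}$. The decoder returns the union of the supports of all consistent vectors. This union contains $S$.

First consider one consistent vector $\fl{z}$, with support $Z$. Let $S^+,S^-$ be the sets of positive and negative coordinates of $\fl{x}$, define $Z^+,Z^-$ in the same way for $\fl{z}$, and put
\[
P=S^+\cup Z^-,\qquad Q=S^-\cup Z^+ .
\]
A row $i\in N(S^+)$ lies in $N(Z^+)$ if $\fl{y}_i>0$, and in $N(S^-)$ if $\fl{y}_i\le0$. A row $i\in N(Z^-)$ lies in $N(S^-)$ if $\fl{y}_i<0$, and in $N(Z^+)$ if $\fl{y}_i\ge0$. Hence $N(P)\subseteq N(Q)$, and exchanging $\fl{x}$ and $\fl{z}$ shows that $N(P)=N(Q)$.

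Since $|P|+|Q|\le2k$, one of the two sets, say $P$, has size at most $k$. It covers $Q$, so $|Q\setminus P|\le\ell-1$. Then $|Q|\le k+\ell-1$, and $Q$ covers $P$, so $|P\setminus Q|\le\ell-1$ as well. Each element of $Z\setminus S$ lies in exactly one of $P$ and $Q$. We conclude that $|Z\setminus S|\le2\ell-2$.

Now choose finitely many consistent vectors $\fl{z}^1,\dots,\fl{z}^s$ whose supports make up the output. They all lie in $V$. So for each $a\le s$, some vector of $V$ has support $\bigcup_{b\le a}\supp(\fl{z}^b)$. Let $T_a$ be the part of this support outside $S$. We know that $|T_1|\le2\ell-2$. If $|T_{a-1}|\le2\ell-2$, then $|T_a|\le4\ell-4$, and \eqref{eq:gap} with $K=k+2\ell-2$ improves this to $|T_a|\le2\ell-2$. By induction, $|T_s|\le2\ell-2$.

\paragraph{Proof of (ii).} Append the matrix of Theorem~\ref{thm:main} with $\epsilon=1/2$ and $\tau=0$, and use it to find $C\supseteq S$ with $|C\setminus S|\le k/2$. By Gaussian elimination, compute a basis of $V_C=\{\fl{v}\in V:\supp(\fl{v})\subseteq C\}$, which is defined by linear equations with coefficients in $\{0,1\}$. Return the union $C'$ of the supports of the basis vectors. Since $\fl{x}\in V_C$, we have $S\subseteq C'$. Some vector of $V_C$ has support exactly $C'$, and \eqref{eq:gap} with $K=2k$ gives $|C'\setminus S|\le2\ell-2$.
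\end{proof}

\subsection{Superset Recovery in Sublinear Time}

Algorithm~\ref{alg:main} keeps a counter for each of the $n$ coordinates. To avoid this, we let the matrix of Lemma~\ref{lem:forest} propose the coordinates that are worth testing.

\begin{thm}\label{thm:fast}
Let $h\ge1$ be an integer with $h^h\le n/k$. There is a strong universal $\epsilon$-superset recovery scheme $\fl{A}\in\{0,1\}^{m\times n}$ with
\[
m=O\big(k(\epsilon^{-1}+h)\log(n/k)\big)
\]
whose decoder (Algorithm~\ref{alg:fast}) runs in time $O\big(m+hk(n/k)^{1/h}\log(n/k)\log(2k)\big)$.
\end{thm}

\begin{algorithm}[htbp]
\caption{\textsc{Sublinear-Time Superset Recovery}}\label{alg:fast}
\begin{algorithmic}[1]
\REQUIRE $\fl{y}^1=\sign(\fl{Fx})$, $\fl{y}^2=\sign(\fl{Gx})$, $\fl{y}^3=\sign(\fl{Hx})$, as in the proof of Theorem~\ref{thm:fast}.
\STATE $C\leftarrow\emptyset$.
\FOR{$\lfloor\log_{4/3}k\rfloor+1$ rounds}
\STATE $R_1\leftarrow\supp(\fl{y}^1)\cup N_{\fl{F}}(C)$, \ $R_2\leftarrow\supp(\fl{y}^2)\cup N_{\fl{G}}(C)$.
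\STATE $C\leftarrow C\cup\{j\in\List(R_1):|B^{\fl{G}}_j\cap R_2|\ge d_{\fl{G}}/2\}$.
\ENDFOR
\STATE Return the output of Algorithm~\ref{alg:main} on $\fl{H}$ and $\fl{y}^3$ with $J=C$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Stack three matrices: the matrix $\fl{F}$ of Lemma~\ref{lem:forest}, a $(k,1/2)$-expanding matrix $\fl{G}$ of column weight $d_{\fl{G}}=O(\log(n/k))$, and a $(k,\epsilon)$-expanding matrix $\fl{H}$ of column weight $O(\epsilon^{-1}\log(n/k))$. The last two come from Lemma~\ref{lem:exist}, so the number of rows is as claimed.

\paragraph{Correctness of the recovery algorithm.} Each new index inserted in Line~4 is a legal choice for Algorithm~\ref{alg:main} on $\fl{G}$ and $\fl{y}^2$ with $J=[n]$. By the proof of Theorem~\ref{thm:main}, $|S\cup C|\le3k/2$ at all times.

Let $U=S\setminus C$ at the start of a round, and suppose that $U\ne\emptyset$. By \eqref{eq:key}, the sets $R_1$ and $R_2$ contain all private rows of $U$ in $\fl{F}$ and in $\fl{G}$, respectively. By Lemma~\ref{lem:forest}(b), at least $\frac34|U|$ elements of $U$ are in $\List(R_1)$. By Lemma~\ref{lem:private}, at least $\frac12|U|$ elements of $U$ satisfy $|B_j^{\fl{G}}\cap R_2|\ge d_{\fl{G}}/2$. So the round inserts at least a quarter of $U$. After the last round $|S\setminus C|<1$, that is, $S\subseteq C$. The proof of Theorem~\ref{thm:main} now applies to Line~6 and gives the required output.

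\paragraph{Running time.} In every round $R_1\subseteq N_{\fl{F}}(S\cup C)$, so Lemma~\ref{lem:forest}(a) applies. Forming $R_1$ and $R_2$ takes time $O(hk\log(n/k))$. Computing $\List(R_1)$ takes time $O(h\beta k\log(n/k))$, where $\beta=\lceil(n/k)^{1/h}\rceil\ge h$. Testing its elements takes time $O(h^2k\log(n/k))$. There are $O(\log(2k))$ rounds, and Line~6 takes time $O(m)$ because $|C|\le3k/2$.
\end{proof}

A constant $h=\lceil1/\gamma\rceil$ keeps the number of measurements at $O(k\epsilon^{-1}\log(n/k))$ and gives time $O(m+k(n/k)^\gamma\log^2n)$. (If $n/k<h^h$, Theorem~\ref{thm:main} already does so.) The largest permitted $h$ satisfies $h=O(\log(n/k)/\log\log(n/k))$ and $(n/k)^{1/h}<(h+1)^{1+1/h}\le2(h+1)$, which gives time $O(m+k\log^4n)$. Taking also $\epsilon=1/(k+1)$, we obtain exact support recovery in that time from $O(k^2\log(n/k))$ measurements, provided that $k\ge\log(n/k)$.

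\subsection{Lower Bounds}

We first complete the comparison with group testing. The perturbation argument below is the one used in \cite{ABK17,MP22}.

\begin{thm}\label{thm:equiv}
For every integer $L\ge0$,
\[
t(n,k-1,L+1)\le m^*(n,k,L)\le t(n,k+L,\lfloor L/2\rfloor+1).
\]
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:ld}(i) with $\ell=\lfloor L/2\rfloor+1$.

For the lower bound, let $\fl{A}$ be a real matrix that allows recovery with no false negatives and at most $L$ false positives. Fix any $S$ with $|S|\le k-1$. By avoiding finitely many hyperplanes, choose $\fl{x}$ with support $S$ such that $(\fl{Ax})_i\ne0$ for all $i\in N(S)$. Let $j\notin S$ be covered by $S$, and let $\fl{e}^j$ be the $j$th standard basis vector. For small $\delta>0$, the $k$-sparse vector $\fl{x}+\delta\fl{e}^j$ has the same outcomes as $\fl{x}$. The output on these outcomes must therefore contain $j$, which is a false positive for $\fl{x}$. So there are at most $L$ such indices $j$, and the pattern of nonzero entries of $\fl{A}$ is $(k-1,L+1)$-list disjunct.
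\end{proof}

\begin{thm}\label{thm:lower}
Let $1/k\le\epsilon<1$. Every universal $\epsilon$-superset recovery scheme $\fl{A}\in\bb{R}^{m\times n}$ satisfies
\[
m=\Omega\Big(\min\Big\{n,\ \frac k\epsilon\Big(\log\frac2\epsilon\Big)^{-1}\log\frac n{\epsilon k}\Big\}\Big).
\]
\end{thm}

\begin{proof}
Suppose that $\epsilon\le1/32$, so that $k\ge32$. Put $K=k-1$ and $\ell=\lfloor\epsilon k\rfloor+1$. Then $\epsilon k<\ell\le2\epsilon k$ and $8\ell\le K\le n/4$. By Theorem~\ref{thm:equiv}, $m\ge t(n,K,\ell)$. The claim follows from Lemma~\ref{lem:ldlower}, because
\[
\frac{K^2}{\ell}\ge\frac k{8\epsilon},\qquad\frac K\ell\le\frac1\epsilon,\qquad\frac n\ell\ge\frac n{2\epsilon k}\ge\Big(\frac n{\epsilon k}\Big)^{1/2}.
\]

If $\epsilon>1/32$, it suffices to show that $m=\Omega(k\log(n/k))$. There are at most $3^m$ outcome vectors, and the output on each has size at most $2k$. Every $k$-subset of $[n]$ lies in some output. Hence $3^m\ge\binom nk/\binom{2k}k\ge(n/(2k))^k\ge(n/k)^{k/2}$.
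\end{proof}

\section{Open Questions}\label{sec:open}

A factor of $O(\log(2/\epsilon))$ remains between our upper and lower bounds. By Theorem~\ref{thm:equiv}, removing it is a question about list-disjunct matrices alone. For exact recovery, it is the long-standing gap of $\log k$ for cover-free families.

Our matrices are random, and an explicit construction with $O(k\epsilon^{-1}\log(n/k))$ rows would be of interest. We also do not know whether, for constant $\epsilon$, one scheme can have both $O(k\log(n/k))$ measurements and decoding time $k\,\mathrm{polylog}(n)$. Finally, is there a polynomial-time decoder for every list-disjunct matrix, without the extra rows used in Theorem~\ref{thm:ld}(ii)?

\appendix

\section{Proof of Lemma~\ref{lem:forest}}\label{app:forest}

The assumptions $n\ge4k$ and $h^h\le n/k$ give $(n/k)^{1/h}\ge\max\{2,h\}$. In particular, $\beta\ge\max\{2,h\}$ and $h\le\log(n/k)$. Set
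\[
b=512\beta,\qquad f=4\lceil\log b\rceil,\qquad q=128k,\qquad r=8(h+5),\qquad M=2hq .
\]
Since $b\le2^{10}(n/k)^{1/h}$, we have $h\log b\le11\log(n/k)$, and so $hf=O(\log(n/k))$.

\paragraph{The matrix.} Consider a forest with $h$ levels. Level $1$ consists of $kb$ roots, and every node at a level less than $h$ has $b$ children. The number of leaves is $kb^h$, which is at least $n$ and at most polynomial in $n$. Assign the indices in $[n]$ to distinct leaves by a uniformly random injection. The \emph{path} of an index consists of its leaf and the ancestors of that leaf.

Each level has its own $f$ blocks of $q$ rows. Every node $v$ picks one row from each block of its level, uniformly and independently. Let $D_v$ be the set of these $f$ rows. The support of column $j$ is the union of the sets $D_v$ over the path of $j$. The matrix $\fl{F}$ is a stack of $r$ independent copies of this construction. It has $rhfq=O(hk\log(n/k))$ rows and column weight $rhf=O(h\log(n/k))$.

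\paragraph{The procedure.} Given $R$, call a node $v$ \emph{lit} if $|D_v\cap R|\ge f/2$, and \emph{reached} if it and all its ancestors are lit. In each forest, find the reached nodes by a breadth-first search that examines the roots and the children of reached nodes. Let $\List(R)$ be the set of indices whose leaf is reached in at least one forest. We show that each of (a) and (b) fails with probability less than $1/4$.

\paragraph{Property (a).} A column has one row in each block. So if $R\subseteq N(W)$ with $|W|\le2k$, then $R$ has at most $2k$ rows in each block. Fix a forest, and fix any set $R$ of its rows with at most $2k$ rows in each block. The nodes are then lit independently, each with probability at most $2^f(2k/q)^{f/2}=4^{-f}$ by \eqref{eq:tail}.

If $M$ nodes are reached, the search finds $M$ lit nodes within its first $kb+Mb\le2Mb$ examinations. By \eqref{eq:tail} and $2^f\ge b^4\ge2eb$, this has probability at most
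\[
\binom{2Mb}{M}4^{-fM}\le\big(2eb\,4^{-f}\big)^M\le2^{-fM}=2^{-2hfq}.
\]
There are $r\le48h$ forests and at most $2^{hfq}$ choices of $R$ for each. So, except with probability $r2^{-hfq}<1/4$, every forest has fewer than $M$ reached nodes for every such $R$. In that case $|\List(R)|\le rM=O(h^2k)$, and the searches take time $O(rMbf)=O(h\beta k\log(n/k))$.

\paragraph{Property (b).} Fix $U$ with $1\le u=|U|\le k$, and order it either increasingly or decreasingly. Call $j\in U$ \emph{bad} in a forest, for this order, if
\begin{enumerate}
\item[(1)] its root is also the root of an earlier element of $U$, or
\item[(2)] for some node $v$ on its path, more than $f/4$ rows of $D_v$ belong to columns of earlier elements of $U$.
\end{enumerate}
Go through the forests one by one. In each, go through $U$ in the given order, revealing the leaf of each element and the sets $D_v$ on its path. When we come to $j$, the leaves already used lie under fewer than $u$ of the $kb$ roots. The leaf of $j$ is uniform among the unused leaves, so (1) has conditional probability at most $u/(kb)$.

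If (1) does not occur, then none of the sets $D_v$ on the path of $j$ has been revealed. The earlier elements occupy at most $u$ rows in each block. By \eqref{eq:tail}, the conditional probability of (2) is then at most
\[
h\,2^f\Big(\frac uq\Big)^{f/4}=h\Big(\frac u{8k}\Big)^{f/4}\le\frac{hu}{kb^3}\le\frac u{kb}.
\]
Thus each of the $ru$ pairs of an element and a forest is bad with conditional probability at most $2u/(kb)$. By \eqref{eq:tail} again, the probability that at least $ru/8$ pairs are bad is at most
\[
2^{ru}\Big(\frac{2u}{kb}\Big)^{ru/8}=\Big(\frac u{k\beta}\Big)^{(h+5)u}.
\]
We have $u\le k$, $\beta^h\ge n/k$ and $\beta^5\ge32$. The sum of these probabilities over both orders and all sets $U$ is therefore at most
\[
2\sum_{u=1}^k\Big[\frac{en}u\Big(\frac u{k\beta}\Big)^{h+5}\Big]^u\le2\sum_{u\ge1}\Big(\frac e{32}\Big)^u<\frac14 .
\]

Outside this event, for every $U$, at most $ru/4$ pairs are bad for at least one of the two orders. So for at least $3u/4$ elements $j\in U$, there is a forest in which $j$ is bad for neither order. Every other element of $U$ precedes $j$ in one of the orders. Hence, for each node $v$ on the path of $j$ in that forest, at most $f/4+f/4$ rows of $D_v$ belong to other columns of $U$. The remaining rows, at least $f/2$ of them, are private rows of $U$. If $R$ contains all private rows of $U$, then the whole path is lit and $j\in\List(R)$. This proves (b), and both properties hold together with probability more than $1/2$. \qed

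\end{document}
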